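\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\wecc}[2]{\mathsf{ecc}\left(#1 \mid #2\right)}
\newcommand{\med}{\mathrm{med}}
\newcommand{\algo}{\textsc{Ecc}}

\title{Eccentricities, and distances, on median graphs\\ with one recursive call per slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg\'e, Ducoffe and Habib (SODA 2025) showed that all weighted eccentricities of an $n$-vertex median graph can be found in time $O(n\log^4 n)$. We give a short proof of their theorem, with the better bound $O(n\log^3 n)$. One formula settles the vertices that reach a farthest vertex through the centroid. The others fall into at most $\log_2 n$ disjoint convex sets of size at most $n/2$. We project the weights of the whole graph onto each of these sets and recurse once. There is no distinction between balanced and unbalanced cuts and no merging step. The only result used without proof is Mulder's classical description of halfspaces.

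The same decomposition gives a short proof of their second theorem: a distance oracle with labels of $O(\log^3 n)$ bits, here built in time $O(n\log^3 n)$ and queried with $O(\log^2 n)$ word operations.
\end{abstract}

\section{Presentation of the contributions: ideas and comparison}\label{sec:intro}

Median graphs are among the central objects of metric graph theory. Write $d(x,y)$ for the distance between two vertices and $I(x,y)$ for the set of vertices on shortest $(x,y)$-paths. A graph is \emph{median} when $I(x,y)\cap I(y,z)\cap I(z,x)$ consists of a single vertex for all $x,y,z$. Trees, grids and hypercubes are examples. The class also appears in phylogenetics~\cite{BaFoSyRi95} and as the $1$-skeletons of CAT(0) cube complexes~\cite{Ch00}; see the survey~\cite{BaCh08}.

A median graph with $n$ vertices has $m\le n\log_2 n$ edges, so a breadth-first search (BFS) from every vertex gives all distances in nearly quadratic time. Several works do better for specific parameters. B\'en\'eteau {\em et al.}~\cite{BeChChVa20} find a centroid in linear time. For cube-free median graphs, recursion at a centroid yields distance labels~\cite{ChLaRa19} and the diameter~\cite{Du20} in quasilinear time. All eccentricities were obtained in linear time for bounded dimension~\cite{BeHa21}, then in subquadratic time in general~\cite{BeDuHa22}. Finally, Berg\'e, Ducoffe and Habib~\cite{BeDuHa25} solved the following weighted problem in time $O(n\log^4 n)$. We know of no other quasilinear algorithm for it, even when all weights are zero.

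\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted Eccentricities}\\
\textbf{Input:} A median graph $G=(V,E)$ and weights $\omega:V\to\mathbb{N}$.\\
\textbf{Output:} The value $\wecc{x}{G,\omega}=\max_{v\in V}\,(d(x,v)+\omega(v))$ of every $x\in V$.
\end{minipage}}
\medskip

\textbf{Our contributions}. We give a simpler proof of the main theorem of~\cite{BeDuHa25}, which also saves a logarithmic factor.

\begin{restatable}{theorem}{mainEcc}\label{th:ecc}
A deterministic combinatorial algorithm solves \textsc{Weighted Eccentricities} on every median graph in time $O(m\log^2 n)$, and hence in time $O(n\log^3 n)$.
\end{restatable}

We keep the starting point of~\cite[Section~4.1]{BeDuHa25}. Let $c$ be a centroid and let $u$ be farthest from $c$ in the weighted sense. If $c\in I(x,u)$, then $u$ is also farthest from $x$. The remaining vertices split into logarithmically many convex \emph{slices}.

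The difference is in how a slice is solved. In~\cite[Section~4.2]{BeDuHa25} it is solved twice: once with the original weights, and once with boundary weights that summarize the part of the graph not yet peeled off. The answers are then merged slice by slice. Two calls are affordable only if the slices together fill at most half of the graph. This leads to a balance threshold of $n/(2\log n)$, to a second procedure for graphs having a cut above that threshold, and to a bound of $O(\log^2 n)$ on the depth of the recursion.

We instead move the weights of the \emph{whole} graph onto each slice before recursing (Lemma~\ref{le:projection}). A single call then returns the final eccentricities of that slice. Since the calls are on disjoint sets, it is enough that each slice has at most $n/2$ vertices, and this holds at a centroid of every median graph. The threshold, the second procedure and both merging steps disappear. We also have no use for the boundaries of $\Theta$-classes or for their orthogonality. Section~\ref{sec:prelim} collects the standard facts we need, and Section~\ref{sec:ecc} contains the proof.

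In Section~\ref{sec:do}, the same slices give the second theorem of~\cite{BeDuHa25}, which was stated there with construction time $O(n\log^4 n)$ and query time $O(\log^4 n)$.

\begin{restatable}{theorem}{mainDO}\label{th:do}
In time $O(n\log^3 n)$, the vertices of a median graph can be given labels of $O(\log^3 n)$ bits from which any distance is recovered with $O(\log^2 n)$ operations on words of $O(\log n)$ bits.
\end{restatable}

\textbf{Perspectives}. In the bound $O(m\log^2 n)$, one logarithm counts the slices and the other is the depth of the recursion. We do not know whether linear time is possible. As in~\cite{BeDuHa25}, a query to our oracle may read the labels of vertices other than its two arguments. Thus it does not extend the distance labeling scheme of~\cite{ChLaRa19} to all median graphs.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, connected and given by adjacency lists. Their vertices are numbered, hence ordered. Logarithms are in base $2$. Additions and comparisons of vertex numbers, distances and weights take constant time. The facts of this section are known, but we prove all of them except Lemma~\ref{le:halfspaces}.

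\subsection{Convex sets, gates and halfspaces}

Throughout, $G=(V,E)$ is a median graph, and $\med(x,y,z)$ is the vertex of $I(x,y)\cap I(y,z)\cap I(z,x)$. A set $S\subseteq V$ is \emph{convex} if it contains $I(x,y)$ whenever it contains $x$ and $y$. Intersections of convex sets are convex. A nonempty convex set $S$ induces a subgraph $G[S]$ with the same distances and intervals as in $G$, so $G[S]$ is again median.

\begin{lemma}[Gates, see~\cite{BaCh08,ChLaRa19}]\label{le:gates}
Let $S$ be nonempty and convex. Every $v\in V$ has a unique nearest vertex $g_S(v)$ in $S$, called its \emph{gate}, and
\[ d(v,x)=d(v,g_S(v))+d(g_S(v),x)\qquad\text{for all } x\in S. \]
One BFS computes all gates $g_S(v)$ and all distances $d(v,g_S(v))$.
\end{lemma}
\begin{proof}
Let $g\in S$ be nearest to $v$ and let $x\in S$. The vertex $\med(v,g,x)$ lies in $I(g,x)\subseteq S$ and in $I(v,g)$, so it equals $g$. Thus $g\in I(v,x)$, which gives the formula and uniqueness. Start a BFS from all vertices of $S$ at once, and let each new vertex inherit the gate of the vertex that discovers it.
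\end{proof}

For an edge $ab$, the set $W(a,b)=\{v\in V: d(v,a)<d(v,b)\}$ is called a \emph{halfspace}.

\begin{lemma}[Halfspaces, Mulder~\cite{Mu80}]\label{le:halfspaces}
For every edge $ab$ of a median graph, $W(a,b)$ and $W(b,a)$ are convex and partition $V$. In particular, the graph is bipartite.
\end{lemma}

\subsection{Ladder sets}

We use the ladder sets of~\cite{BeHa21}, written with neighbors in place of $\Theta$-classes.

\begin{definition}[Ladder set]
For $c,x\in V$, the \emph{ladder set} $L_{c,x}$ is the set of neighbors $a$ of $c$ with $x\in W(a,c)$. Equivalently, it is the set of neighbors of $c$ in $I(c,x)$.
\end{definition}

Note that $L_{c,x}$ is empty exactly when $x=c$, and that $L_{c,a}=\{a\}$ for each neighbor $a$ of $c$.

\begin{lemma}[Ladder sets, see~\cite{Mu80,BeHa21,BeDuHa25}]\label{le:ladder}
Let $c,x,y\in V$.
\begin{itemize}
\item[(i)] $L_{c,\med(x,y,c)}=L_{c,x}\cap L_{c,y}$. If this set is empty, then $c\in I(x,y)$.
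\item[(ii)] $|L_{c,x}|\le\log n$. Consequently, $m\le n\log n$.
\end{itemize}
\end{lemma}
\begin{proof}
A halfspace and its complement are both convex, so a halfspace contains $\med(x,y,z)$ if and only if it contains at least two of $x,y,z$. Hence $L_{c,\med(x,y,z)}$ consists of the elements lying in at least two of $L_{c,x}$, $L_{c,y}$, $L_{c,z}$.

For (i), take $z=c$. If the intersection is empty, then $\med(x,y,c)=c$, so $c\in I(x,y)$.

For (ii), if $L_{c,y}$ and $L_{c,z}$ are subsets of $L_{c,x}$, then $L_{c,\med(x,y,z)}=L_{c,y}\cup L_{c,z}$. Starting from the empty set and the singletons, we obtain every subset of $L_{c,x}$ as $L_{c,v}$ for some vertex $v$. Therefore $2^{|L_{c,x}|}\le n$. Finally, for a fixed vertex $r$, every edge joins some vertex $v$ to an element of $L_{v,r}$, so $m\le n\log n$.
\end{proof}

\subsection{Centroids}

A \emph{centroid} (or median vertex) is a vertex $c$ minimizing $\Gamma(c)=\sum_{v\in V}d(c,v)$. Moving along an edge from $x$ to $y$ brings the vertices of $W(y,x)$ one step closer and takes the others one step farther, so
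\begin{equation}\label{eq:gamma}
\Gamma(y)-\Gamma(x)=n-2\,|W(y,x)|.
\end{equation}
In particular, $|W(a,c)|\le n/2$ for every neighbor $a$ of a centroid $c$.

A centroid of a median graph can be found in time $O(m)$~\cite{BeChChVa20}, a result on which~\cite{BeDuHa25} also relies. A reader who accepts it can go directly to Section~\ref{sec:ecc}. For completeness we prove a weaker bound, which suffices. The edges are grouped as in the BFS algorithm of~\cite{BeChChVa20}, and a count of descendants replaces its peeling of halfspaces.

\begin{lemma}[Finding a centroid~\cite{BeChChVa20}]\label{le:centroid}
A centroid can be computed in time $O(m\log n)$.
\end{lemma}
\begin{proof}
We first observe that, for a halfspace $H$ and an edge $xy$,
\begin{equation}\label{eq:enter}
x\notin H \text{ and } y\in H \quad\Longleftrightarrow\quad H=W(y,x).
\end{equation}
Indeed, assume the left side. If some $v\in H$ were closer to $x$ than to $y$, then $x\in I(v,y)\subseteq H$. So $H\subseteq W(y,x)$, and likewise $V\setminus H\subseteq W(x,y)$. The converse is clear.

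Run a BFS from any vertex $r$. Call the at most $\log n$ elements of $L_{y,r}$ the \emph{predecessors} of $y$. Write each edge as $xy$ with $x$ a predecessor of $y$, and let $\lambda(xy)$ be the gate of $r$ in $W(y,x)$. We compute these values by increasing $d(r,y)$.
\begin{itemize}
\item If $x$ is the only predecessor of $y$, then $\lambda(xy)=y$. Otherwise, a shortest path from $y$ to $\lambda(xy)$ would start with a step to a predecessor of $y$ inside $W(y,x)$, hence different from $x$.
\item If $y$ has another predecessor $x'$, then $x$ and $x'$ are at distance $2$ and equally far from $r$, so $\med(r,x,x')$ is a predecessor of both. Find a common predecessor $z$ in time $O(\log n)$, by marking one list and scanning the other. As $z\notin W(y,x)$ and $x'\in W(y,x)$, we get $W(y,x)=W(x',z)$ from~\eqref{eq:enter}. So $\lambda(xy)=\lambda(zx')$, which is already known.
\end{itemize}
By induction, $W(y,x)=W(\lambda(xy),p)$, where $p$ is the only predecessor of $\lambda(xy)$. Thus two edges have the same value of $\lambda$ exactly when they define the same halfspace.

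Let $H$ be one of these halfspaces; it does not contain $r$. By Lemma~\ref{le:halfspaces}, the path from $r$ to $v$ in the BFS tree enters $H$ once if $v\in H$, and never otherwise. By~\eqref{eq:enter}, $|H|$ is therefore the sum, over the tree edges $xy$ with $W(y,x)=H$, of the size of the subtree rooted at $y$. One pass over the tree computes all these sums, indexed by $\lambda$. A second pass computes $\Gamma$ from $\Gamma(r)$ by~\eqref{eq:gamma}, and we return a minimizer.
\end{proof}

\section{Exploiting gates for the computation of eccentricities}\label{sec:ecc}

We first show that the eccentricities of the vertices of a convex set can be computed inside that set. We then choose the convex sets on which to recurse.

\subsection{Projecting the weights}

\begin{definition}[Projected weights]
For a nonempty convex set $S$ and $s\in S$, let
\[ \omega_S(s)=\max\{\,d(s,v)+\omega(v) : v\in V,\ g_S(v)=s\,\}. \]
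\end{definition}

The maximum includes $v=s$. By Lemma~\ref{le:gates}, one BFS computes all of $\omega_S$.

\begin{lemma}[Projection]\label{le:projection}
For every $x\in S$, we have $\wecc{x}{G,\omega}=\wecc{x}{G[S],\omega_S}$.
\end{lemma}
\begin{proof}
Group the vertices by their gate and apply Lemma~\ref{le:gates}:
\[ \max_{v\in V}\bigl(d(x,v)+\omega(v)\bigr)
=\max_{s\in S}\ \max_{v:\,g_S(v)=s}\bigl(d(x,s)+d(s,v)+\omega(v)\bigr)
=\max_{s\in S}\bigl(d(x,s)+\omega_S(s)\bigr).\qedhere \]
\end{proof}

\subsection{Slices at a centroid}

The definition and the two lemmas below adapt~\cite[Section~4.1]{BeDuHa25} to arbitrary median graphs.

\begin{definition}[Slices]\label{def:slices}
Let $c$ be a centroid and $A$ a set of neighbors of $c$. The \emph{slice} $S_a$ of $a\in A$ is the set of vertices $x$ such that $a$ is the smallest element of $L_{c,x}\cap A$. That is,
\[ S_a=W(a,c)\cap\bigcap_{b\in A,\ b<a}W(c,b). \]
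\end{definition}

\begin{lemma}[Slices are small and convex]\label{le:slices}
The slices partition $\{x\in V: L_{c,x}\cap A\neq\emptyset\}$. Each is nonempty, convex, and has at most $n/2$ vertices.
\end{lemma}
\begin{proof}
The first claim holds by definition. The slice $S_a$ contains $a$ and is an intersection of halfspaces. It lies in $W(a,c)$, which has at most $n/2$ vertices by~\eqref{eq:gamma}.
\end{proof}

\begin{lemma}[Outside the slices]\label{le:outside}
Let $u$ maximize $d(c,u)+\omega(u)$, and take $A=L_{c,u}$. If $x$ lies in no slice, then $\wecc{x}{G,\omega}=d(x,c)+d(c,u)+\omega(u)$.
\end{lemma}
\begin{proof}
For every $v\in V$,
\[ d(x,v)+\omega(v)\le d(x,c)+d(c,v)+\omega(v)\le d(x,c)+d(c,u)+\omega(u). \]
Since $L_{c,x}\cap L_{c,u}=\emptyset$, Lemma~\ref{le:ladder}(i) gives $c\in I(x,u)$, so equality holds for $v=u$.
\end{proof}

\subsection{Summary and analysis of the algorithm}

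Algorithm~\ref{alg:ecc} puts these lemmas together. It needs no separate base case, since $A$ is empty when $G$ has one vertex.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A median graph $G$ with weights $\omega$.}
\KwOut{The values $e(x)=\wecc{x}{G,\omega}$ for all vertices $x$.}
$c\leftarrow$ a centroid of $G$\;
$u\leftarrow$ a vertex maximizing $d(c,u)+\omega(u)$\;
Compute $A=L_{c,u}$ and the slices $S_a$, $a\in A$\;
\lForEach{$a\in A$}{$(e(x))_{x\in S_a}\leftarrow\algo(G[S_a],\omega_{S_a})$}
\lForEach{$x$ in no slice}{$e(x)\leftarrow d(x,c)+d(c,u)+\omega(u)$}
\caption{$\algo(G,\omega)$}\label{alg:ecc}
\end{algorithm}

\mainEcc*
\begin{proof}
We prove correctness by induction on $n$. By Lemma~\ref{le:slices}, each recursive call receives a smaller median graph. The values it returns are the required ones by Lemma~\ref{le:projection}. Lemma~\ref{le:outside} covers all other vertices.

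Consider a call on a subgraph with $n'$ vertices and $m'$ edges. It finds a centroid, then runs one BFS from $c$ to find $u$ and one from $u$ to find $A$. For each $a\in A$ in increasing order, a BFS from $a$ gives $W(a,c)$ and hence $S_a$, and a BFS from $S_a$ gives $\omega_{S_a}$. By Lemma~\ref{le:ladder}(ii), $|A|\le\log n$. With Lemma~\ref{le:centroid}, the call takes time $O((n'+m')\log n)$, excluding its recursive calls.

By Lemma~\ref{le:slices}, the calls at a given depth are on vertex-disjoint subgraphs of the input, and the depth is at most $\log n$. The total time is $O(m\log^2 n)$, which is $O(n\log^3 n)$ by Lemma~\ref{le:ladder}(ii).

Finally, the weights stay small. The weight of a vertex is at most its eccentricity, which projection preserves, so no weight ever exceeds $n+\max_v\omega(v)$.
\end{proof}

\section{Distance oracle}\label{sec:do}

We now apply Definition~\ref{def:slices} with $A$ the set of \emph{all} neighbors of a centroid $c$, so that the slices partition $V\setminus\{c\}$. Storing distances to successive centroids goes back to Peleg~\cite{Pe00} for trees, and gates are stored in the same spirit in~\cite{ChLaRa19,BeDuHa25}. A query in~\cite{BeDuHa25} may follow a chain of gates at each level of the recursion. With slices, one gate per endpoint is enough.

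\begin{lemma}[Distances through a slice]\label{le:jump}
Let $x,y\in V$. If $L_{c,x}\cap L_{c,y}$ is empty, then $d(x,y)=d(x,c)+d(c,y)$. Otherwise, let $a$ be its smallest element, and let $x',y'$ be the gates of $x,y$ in $S_a$. Then
\[ d(x,y)=d(x,x')+d(x',y')+d(y',y). \]
\end{lemma}
\begin{proof}
The first case is Lemma~\ref{le:ladder}(i). In the second, the same lemma puts $z=\med(x,y,c)$ in $S_a$. Since $z\in I(x,y)$, Lemma~\ref{le:gates} gives
\[ d(x,y)=d(x,x')+d(x',z)+d(z,y')+d(y',y)\ge d(x,x')+d(x',y')+d(y',y). \]
The triangle inequality gives the reverse.
\end{proof}

\begin{definition}[Labels]
The \emph{block} of $x$ in $G$ consists of $d(x,c)$ and the triples
\[ \bigl(a,\ g_{S_a}(x),\ d(x,g_{S_a}(x))\bigr),\qquad a\in L_{c,x}, \]
sorted by $a$. The \emph{label} of $x$ is this block followed, if $x\neq c$, by the label of $x$ in the subgraph induced by its slice. Vertices keep their original numbers throughout.
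\end{definition}

\mainDO*
\begin{proof}
\emph{Size.} A label has at most $1+\log n$ blocks by Lemma~\ref{le:slices}. Each has $O(\log n)$ words by Lemma~\ref{le:ladder}(ii). We prefix each complete label with the positions of its blocks. The total is $O(\log^3 n)$ bits.

\emph{Query.} Given $x$ and $y$, scan their first blocks to find the smallest common $a$, and apply Lemma~\ref{le:jump}. If there is none, the answer is $d(x,c)+d(c,y)$. Otherwise, the blocks give $x'$, $y'$ and every term except $d(x',y')$. Both $x'$ and $y'$ lie in $S_a$, so we obtain this term recursively from their next blocks. Each level takes $O(\log n)$ operations, for a total of $O(\log^2 n)$.

\emph{Construction.} Find $c$ and run a BFS from it. If $d(c,x)\ge2$, then $L_{c,x}$ is the union of the sets $L_{c,p}$ over the neighbors $p$ of $x$ that are closer to $c$. Merging sorted lists thus gives all ladder sets, and hence all sets $W(a,c)$ and $S_a$, in time $O(m\log n)$. For each $a$, a BFS from $S_a$ confined to the convex set $W(a,c)$ gives all triples starting with $a$. It takes time proportional to the sum of the degrees of the vertices of $W(a,c)$. Each vertex lies in at most $\log n$ of these sets, so these searches take time $O(m\log n)$ in total. As in Theorem~\ref{th:ecc}, the recursion is on disjoint slices and has depth at most $\log n$. The construction takes time $O(m\log^2 n)=O(n\log^3 n)$.
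\end{proof}

\begin{thebibliography}{99}

\bibitem{BaCh08}
H.-J. Bandelt and V.~Chepoi.
\newblock Metric graph theory and geometry: a survey.
\newblock {\em Contemp. Math.}, 453:49--86, 2008.

\bibitem{BaFoSyRi95}
H.-J. Bandelt, P.~Forster, B.~C. Sykes, and M.~B. Richards.
\newblock Mitochondrial portraits of human populations using median networks.
\newblock {\em Genetics}, 141(2):743--753, 1995.

\bibitem{BeChChVa20}
L.~B\'en\'eteau, J.~Chalopin, V.~Chepoi, and Y.~Vax\`es.
\newblock Medians in median graphs and their cube complexes in linear time.
\newblock In {\em Proc. of ICALP}, LIPIcs 168, pages 10:1--10:17, 2020. Full version: arXiv:1907.10398.

\bibitem{BeDuHa22}
P.~Berg\'e, G.~Ducoffe, and M.~Habib.
\newblock Subquadratic-time algorithm for the diameter and all eccentricities on median graphs.
\newblock In {\em Proc. of STACS}, LIPIcs 219, pages 9:1--9:21, 2022.

\bibitem{BeDuHa25}
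P.~Berg\'e, G.~Ducoffe, and M.~Habib.
\newblock Quasilinear-time eccentricities computation, and more, on median graphs.
\newblock In {\em Proc. of SODA}, 2025. Section numbers refer to arXiv:2410.10235.

\bibitem{BeHa21}
P.~Berg\'e and M.~Habib.
\newblock Diameter, radius and all eccentricities in linear time for constant-dimension median graphs.
\newblock In {\em Proc. of LAGOS}, 2021. arXiv:2105.12150.

\bibitem{Ch00}
V.~Chepoi.
\newblock Graphs of some CAT(0) complexes.
\newblock {\em Adv. Appl. Math.}, 24(2):125--179, 2000.

\bibitem{ChLaRa19}
V.~Chepoi, A.~Labourel, and S.~Ratel.
\newblock Distance labeling schemes for cube-free median graphs.
\newblock In {\em Proc. of MFCS}, LIPIcs 138, pages 15:1--15:14, 2019. Full version: arXiv:1809.10508.

\bibitem{Du20}
G.~Ducoffe.
\newblock Isometric embeddings in trees and their use in the diameter problem.
\newblock arXiv:2010.15803, 2020.

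\bibitem{Mu80}
H.~M. Mulder.
\newblock {\em The Interval Function of a Graph}.
\newblock Mathematical Centre Tracts 132, Mathematisch Centrum, Amsterdam, 1980.

\bibitem{Pe00}
D.~Peleg.
\newblock Proximity-preserving labeling schemes.
\newblock {\em J. Graph Theory}, 33(3):167--176, 2000.

\end{thebibliography}

\end{document}
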